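\documentclass[10pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Y}{\mathbb{Y}}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\coker}{coker}
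\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hMon}{hMon}
\numberwithin{equation}{section}

\begin{document}

\title{The left heart of an additive regular category: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E08, 18E20, 18E35, 18G80}

\begin{abstract}
By a theorem of Henrard, Kvamme, van Roosmalen and Wegner, an additive regular category is a generating, subobject-closed subcategory of an essentially unique abelian category, its left heart, and the two categories are derived equivalent. We give a short proof that needs neither one-sided exact categories nor the theory of $t$-structures. The abelian category is a Serre quotient, whose properties follow from one lemma on epimorphisms. The derived equivalence follows from a closed formula that resolves any complex, bounded or not, in a single step. Uniqueness is a corollary. We also recover the description of the left heart as a localization of the category of monomorphisms.
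\end{abstract}

\maketitle

\section{Introduction}

Many additive categories in functional analysis are not abelian, but lie inside an abelian category with the same derived category. Schneiders \cite{Schneiders} proved this for quasi-abelian categories, such as the category of Banach spaces, and called the ambient category the left heart; see also \cite{BvdB,Rump}. Henrard, Kvamme, van Roosmalen and Wegner \cite{HKRW} extended the theory to additive regular categories, a class which also contains the category of LB-spaces. The following is their main result \cite[Theorem~1.3]{HKRW}, with the case $*=+$ added. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\cE$ be an additive regular category.
\begin{enumerate}
\item There is a fully faithful functor $\phi\colon\cE\to\cA$ to an abelian category such that
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
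\item\label{C1} the essential image of $\phi$ is closed under subobjects, and
\item\label{C2} each object of $\cA$ is a quotient of $\phi(E)$ for some $E\in\cE$.
\end{enumerate}
\item For any such $\phi$, there is an equivalence $\LH(\cE)\to\cA$ whose composite with the canonical functor $\cE\to\LH(\cE)$ is $\phi$. Hence $\LH(\cE)$ is abelian, and \ref{C1} and \ref{C2} characterize the embedding $\cE\to\LH(\cE)$.
\item Any such $\phi$ induces a triangle equivalence $\D^*(\cE)\to\D^*(\cA)$ for $*\in\{\varnothing,+,-,b\}$.
\end{enumerate}
\end{theorem}

We call a functor as in (1) an \emph{abelian cover} of $\cE$, adapting a term from \cite{Rump}.

The proof in \cite{HKRW} starts from the derived category. It gives $\cE$ a one-sided exact structure and imports the results of \cite{HvRderived} on derived categories of such structures. It then descends a $t$-structure from $\K(\cE)$ to $\D(\cE)$ by a diagram chase on mapping cones, and passes to the heart. The derived equivalence is taken from \cite{HvRpre}, where an unbounded complex is resolved by an infinite sequence of modifications, following \cite[Lemma~I.4.6]{Hartshorne}. Recently, Lawson and Wegner \cite{LW} streamlined the construction of the $t$-structure, while quoting the derived equivalence from \cite{HKRW}. Lawson, Letz and Sauter \cite{LLS} treat exact categories that need not have kernels. Another route to part (1) is the exact completion of a regular category, which Lack \cite{Lack} constructs as the closure of $\cE$ in a topos of sheaves under finite limits and quotients of equivalence relations. One then has to know that this completion is abelian, and the derived equivalence is still to be proved.

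\begin{question}
Can Theorem~\ref{thm:main} be proved directly from the two axioms of an additive regular category and the basic properties of Serre and Verdier quotients?
\end{question}

We show that it can, by constructing $\cA$ first. There are two steps.

In Section~\ref{sec:cover} we take $\cA=\smod\cE/\eff\cE$, which is abelian by construction. A morphism of $\cE$ becomes an epimorphism in $\cA$ exactly when it is a cokernel (Lemma~\ref{lem:epi}). Full faithfulness and \ref{C1} then follow by writing morphisms as fractions.

In Section~\ref{sec:derived} we resolve a complex $X$ over $\cA$. Choose epimorphisms $P^n\to X^n$ with $P^n\in\cE$, with no compatibility between different degrees. Then
\[
R^n=P^n\times_{X^{n+1}}P^{n+1},\qquad d(a,b)=(b,0),
\]
is a complex over $\cE$ with a quasi-isomorphism to $X$ (Proposition~\ref{prop:res}). This gives (3) for all four boundedness conditions at once, and (2) follows by restricting to complexes with cohomology in degree zero. The full faithfulness of $\cE\to\D(\cE)$, the thickness of the acyclic complexes and the existence of the left $t$-structure are inputs to the original proof. Here they are consequences.

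This completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:mon} we add a short proof of \cite[Theorem~1.4]{HKRW}, which describes the left heart in terms of monomorphisms. The other results of \cite{HKRW}, such as those on exact hulls, are not treated here.

Several ideas below are borrowed. The quotient by effaceable functors is that of Auslander's formula \cite{Auslander}, and we define effaceability on elements as in the Gabriel--Quillen embedding; see \cite[Appendix~A]{Keller}. Quotients of this kind are used to embed additive categories in \cite{Kvamme,Rump}. The formula $\LH(\cE)\simeq\smod\cE/\eff\cE$ is \cite[Theorem~3.20]{HKRW}, where it is deduced from the properties of the heart. Proving a derived equivalence by comparing acyclic complexes and then resolving is the standard method, used in \cite{HvRpre} and in Chen's short proof of HRS-tilting \cite{Chen}. Our contribution is the direct verification in Section~\ref{sec:cover} and the use of the formula above in place of an inductive resolution. We know no earlier reference for that formula.

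\section{Preliminaries}\label{sec:prelim}

We fix the definitions and list the standard facts that will be used. As in \cite{HKRW}, the category $\cE$ and its abelian covers are essentially small, and functors are additive.

\subsection{Additive regular categories}
A morphism is called a \emph{cokernel} if it is the cokernel of some morphism. It is then an epimorphism, and it is the cokernel of its own kernel if that kernel exists.

\begin{definition}
An additive category $\cE$ is \emph{additive regular} if the following axioms hold.
\begin{enumerate}[label=\textbf{Reg\arabic*},leftmargin=4em]
\item\label{Reg1} Each morphism can be written as $mp$, with $p$ a cokernel and $m$ a monomorphism.
\item\label{Reg2} The pullback of a cokernel along any morphism exists and is a cokernel.
\end{enumerate}
\end{definition}

From now on, $\cE$ is additive regular. It has kernels: if $f=mp$ as in \ref{Reg1}, then $\ker f=\ker p$, and this is the pullback of $p$ and the morphism from the zero object.

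\begin{lemma}\label{lem:strong}
Let $c$ be a finite composite of cokernels in $\cE$. If $gc$ factors through a monomorphism $m$, then so does $g$. In particular, if $c$ factors through $m$, then $m$ is invertible.
\end{lemma}

\begin{proof}
By induction we may assume that $c=\coker k$. If $gc=mh$, then $mhk=0$, so $hk=0$ and $h=h'c$ for some $h'$. Cancelling $c$ gives $g=mh'$. For $g=1$, this says that the monomorphism $m$ has a section.
\end{proof}

\subsection{The derived category and the left heart}
Let $X$ be a complex over $\cE$ and put $Z^n=\ker d^n$. We say that $X$ is \emph{exact at $n$} if the induced morphism $X^{n-1}\to Z^n$ is a cokernel, that is, if $Z^{n-1}\to X^{n-1}\to Z^n$ is a kernel-cokernel pair. It is \emph{acyclic} if it is exact at every $n$. For $*\in\{\varnothing,+,-,b\}$, the derived category $\D^*(\cE)$ is the Verdier quotient of the homotopy category $\K^*(\cE)$ by the thick subcategory generated by the acyclic complexes.

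The \emph{left heart} $\LH(\cE)$ is the full subcategory of $\D(\cE)$ on the complexes which are exact at every $n\neq0$. The canonical functor $\cE\to\LH(\cE)$ places an object in degree zero. These are the categories considered in \cite[Definition~2.14 and Remark~3.7]{HKRW}, for the conflation structure of all kernel-cokernel pairs. We assume nothing about them beyond their definitions.

\subsection{Functor categories and quotients}
Let $\smod\cE$ be the category of finitely presented functors $\cE^{\mathrm{op}}\to\mathbf{Ab}$. The Yoneda embedding $\Y\colon\cE\to\smod\cE$, $E\mapsto\Hom(-,E)$, preserves kernels. We use the following textbook facts.

\begin{enumerate}[label=\textbf{F\arabic*},leftmargin=3em]
\item\label{F1} If an additive category $\cE$ has kernels, then $\smod\cE$ is abelian, with kernels and cokernels computed objectwise \cite{Auslander,Freyd}.
\item\label{F2} Let $\cS$ be a Serre subcategory of an abelian category $\cB$. The quotient $\cB/\cS$ is abelian and has the same objects as $\cB$. The functor $Q\colon\cB\to\cB/\cS$ is exact, and $QM=0$ if and only if $M\in\cS$. Every morphism of $\cB/\cS$ has the form $Q(g)Q(s)^{-1}$ with $g,s$ in $\cB$; see \cite[\S III.1]{Gabriel} and \cite[\S I.2]{GZ}.
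\item\label{F3} Let $\cN$ be a thick subcategory and $\cU$ a full triangulated subcategory of a triangulated category $\cT$. If every object of $\cT$ receives a morphism from an object of $\cU$ with cone in $\cN$, then $\cU/(\cU\cap\cN)\to\cT/\cN$ is a triangle equivalence \cite[Proposition~10.2.7]{KS}.
\item\label{F4} For an abelian category $\cA$, the functor $H^0$ is an equivalence from the full subcategory of $\D(\cA)$ on the complexes with $H^n=0$ for all $n\ne0$ to $\cA$ \cite[\S 13.1]{KS}.
\end{enumerate}

\section{The abelian cover as a Serre quotient}\label{sec:cover}

In this section we prove Theorem~\ref{thm:main}(1).

\begin{definition}
A functor $M\in\smod\cE$ is \emph{effaceable} if, for all $E\in\cE$ and $x\in M(E)$, there is a finite composite of cokernels $c\colon E'\to E$ with $M(c)(x)=0$. These functors form a full subcategory $\eff\cE$.
\end{definition}

By \ref{F1}, the subcategory $\eff\cE$ is closed under subobjects and quotients. It is also closed under extensions: first kill the image of $x$ in the quotient, and then kill the resulting element of the subfunctor. So it is a Serre subcategory. Put
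\[
\cA=\smod\cE/\eff\cE,\qquad \phi=Q\circ\Y\colon\cE\to\cA.
\]
The category $\cA$ is abelian, and $\phi$ preserves kernels because $\Y$ and $Q$ do.

\begin{lemma}\label{lem:epi}
A morphism $f\colon E\to F$ in $\cE$ is a cokernel if and only if $\phi(f)$ is an epimorphism.
\end{lemma}

\begin{proof}
By \ref{F2}, $\phi(f)$ is an epimorphism if and only if $\coker\Y(f)$ is effaceable. This means that, for each $y\colon T\to F$, there is a finite composite of cokernels $c\colon T'\to T$ such that $yc$ factors through $f$.

If $f$ is a cokernel, take for $c$ the pullback of $f$ along $y$, using \ref{Reg2}. Conversely, take $y=1_F$ and write $f=mp$ as in \ref{Reg1}. Then $c$ factors through $m$, so $m$ is invertible by Lemma~\ref{lem:strong}, and $f$ is a cokernel.
\end{proof}

\begin{theorem}\label{thm:cover}
The functor $\phi\colon\cE\to\cA$ is an abelian cover.
\end{theorem}

\begin{proof}
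Every object of $\smod\cE$ is a quotient of a representable functor, so \ref{C2} holds.

If $\phi(f)=0$ and $k=\ker f$, then $\phi(k)$ is invertible. By Lemma~\ref{lem:epi}, $k$ is an epimorphism, so $f=0$. Hence $\phi$ is faithful.

Now take any morphism $\alpha\colon QM\to\phi(F)$. By \ref{F2}, we have $\alpha=Q(g)Q(s)^{-1}$ for some $s\colon L\to M$ and $g\colon L\to\Y(F)$. Composing $s$ and $g$ with an epimorphism $\Y(T)\to L$, we obtain $u\colon\Y(T)\to M$ and, by the Yoneda lemma, $b\colon T\to F$ such that
\begin{equation}\label{eq:roof}
Q(u)\text{ is an epimorphism}\qquad\text{and}\qquad\alpha\circ Q(u)=\phi(b).
\end{equation}

Suppose that $M=\Y(E)$. Then $u=\Y(a)$ for some $a\colon T\to E$. By Lemma~\ref{lem:epi}, $a$ is the cokernel of $k=\ker a$. As $\phi(bk)=\alpha\phi(ak)=0$ and $\phi$ is faithful, we get $bk=0$, so $b=fa$ for some $f\colon E\to F$. Cancelling $\phi(a)$ in \eqref{eq:roof} gives $\alpha=\phi(f)$. Hence $\phi$ is full.

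Suppose instead that $\alpha$ is a monomorphism, and factor $b$ as $T\xrightarrow{p}I\xrightarrow{m}F$ using \ref{Reg1}. Then $\phi(p)$ is an epimorphism by Lemma~\ref{lem:epi}, and $\phi(m)$ is a monomorphism as $\phi$ preserves kernels. So $\alpha\circ Q(u)=\phi(m)\circ\phi(p)$ are two epi-mono factorizations in the abelian category $\cA$, and $QM\cong\phi(I)$. This proves \ref{C1}.
\end{proof}

\section{The derived equivalence and the left heart}\label{sec:derived}

We now prove parts (2) and (3) of Theorem~\ref{thm:main}. From here on, $\phi\colon\cE\to\cA$ is an \emph{arbitrary} abelian cover, and we identify $\cE$ with its essential image. By \ref{C1}, the kernel and the image in $\cA$ of a morphism of $\cE$ lie in $\cE$. In particular, kernels in $\cE$ agree with kernels in $\cA$. Cohomology is always computed in $\cA$.

\subsection{Exactness and resolutions}

\begin{lemma}\label{lem:exact}
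A complex $X$ over $\cE$ is exact at $n$ if and only if $H^n(X)=0$.
\end{lemma}

\begin{proof}
We must show that $p\colon X^{n-1}\to Z^n$ is a cokernel in $\cE$ if and only if it is an epimorphism in $\cA$. If it is an epimorphism in $\cA$, then it is the cokernel of its kernel, which lies in $\cE$. If it is a cokernel in $\cE$, then the monomorphism $\im p\to Z^n$ of $\cE$ is invertible by Lemma~\ref{lem:strong}.
\end{proof}

\begin{proposition}\label{prop:res}
For every complex $X$ over $\cA$, there is a quasi-isomorphism $\pi\colon R\to X$, where $R$ is a complex over $\cE$ with $R^n=0$ whenever $X^n=X^{n+1}=0$.
\end{proposition}

\begin{proof}
By \ref{C2}, we can choose epimorphisms $p^n\colon P^n\to X^n$ with $P^n\in\cE$, taking $P^n=0$ if $X^n=0$. Let $R^n$ be the pullback of $d^np^n\colon P^n\to X^{n+1}$ and $p^{n+1}\colon P^{n+1}\to X^{n+1}$. In terms of generalized elements,
\[
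R^n=\{(a,b)\in P^n\oplus P^{n+1}\mid d^np^na=p^{n+1}b\}.
\]
This object lies in $\cE$ by \ref{C1}. Define
\[
d_R^n(a,b)=(b,0),\qquad \pi^n(a,b)=p^na.
\]
The pair $(b,0)$ lies in $R^{n+1}$, since $d^{n+1}p^{n+1}b=d^{n+1}d^np^na=0$. Clearly $d_R^{n+1}d_R^n=0$, and the equation defining $R^n$ says that $\pi$ is a chain map.

The projection $R^n\to P^n$ is a pullback of $p^{n+1}$ and hence an epimorphism. So $\pi^n$ is an epimorphism. Its kernel is $\ker p^n\oplus\ker p^{n+1}$. The complex $\ker\pi$ has differential $(a,b)\mapsto(b,0)$, so it is contractible, with homotopy $(a,b)\mapsto(0,a)$. By the long exact cohomology sequence, $\pi$ is a quasi-isomorphism.
\end{proof}

\subsection{The derived equivalence}

\begin{theorem}\label{thm:derived}
For $*\in\{\varnothing,+,-,b\}$, the inclusion $\cE\subseteq\cA$ induces a triangle equivalence $\D^*(\cE)\to\D^*(\cA)$.
\end{theorem}

\begin{proof}
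Let $\cT=\K^*(\cA)$ and $\cU=\K^*(\cE)$, and let $\cN\subseteq\cT$ be the thick subcategory of complexes with zero cohomology. By Lemma~\ref{lem:exact}, $\cU\cap\cN$ consists of the acyclic complexes over $\cE$. These therefore form a thick subcategory of $\cU$, and $\cU/(\cU\cap\cN)=\D^*(\cE)$. The construction in Proposition~\ref{prop:res} preserves each boundedness condition, so \ref{F3} applies.
\end{proof}

\begin{corollary}\label{cor:heart}
The functor $H^0\colon\LH(\cE)\to\cA$ is an equivalence, and its composite with $\cE\to\LH(\cE)$ is $\phi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:exact}, $\LH(\cE)$ is the preimage, under the equivalence $\D(\cE)\to\D(\cA)$, of the complexes with $H^n=0$ for all $n\neq0$. Now apply \ref{F4}. The second claim is immediate.
\end{proof}

Theorem~\ref{thm:cover}, Corollary~\ref{cor:heart} and Theorem~\ref{thm:derived} are the three parts of Theorem~\ref{thm:main}, which is now proved.

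Lemma~\ref{lem:exact} also shows that the complexes exact at all $n>0$ and those exact at all $n<0$ are the preimages of the two halves of the standard $t$-structure on $\D(\cA)$. So they form a $t$-structure on $\D(\cE)$ with heart $\LH(\cE)$. This is the left $t$-structure of \cite{HKRW,Schneiders}.

\begin{example}
If $X$ is an object $A\in\cA$ placed in degree zero and $p\colon P\to A$ is the chosen epimorphism, then the complex $R$ of Proposition~\ref{prop:res} is $\ker p\hookrightarrow P$, in degrees $-1$ and $0$. We denote this monomorphism of $\cE$ by $\kappa(p)$.
\end{example}

\section{The left heart and the category of monomorphisms}\label{sec:mon}

Representing objects by monomorphisms, as in the last example, is an idea of Waelbroeck; see \cite{Schneiders,Wegner}. Let $\hMon(\cE)$ be the full subcategory of $\K(\cE)$ on the monomorphisms $\delta_E\colon E^{-1}\hookrightarrow E^0$, placed in degrees $-1$ and $0$. A morphism $u\colon\delta_E\to\delta_F$ is thus a commutative square up to homotopy. Let $S$ be the class of morphisms given by squares that are bicartesian in $\cE$. The next result is \cite[Theorem~1.4]{HKRW}.

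\begin{theorem}
The class $S$ is a left and right multiplicative system in $\hMon(\cE)$, and there is an equivalence $\hMon(\cE)[S^{-1}]\simeq\LH(\cE)$.
\end{theorem}

\begin{proof}
The functor $H=H^0\colon\hMon(\cE)\to\cA$ sends a monomorphism to its cokernel in $\cA$. It has three properties.

(a) \emph{It is faithful and essentially surjective.} If $H(u)=0$, then $u^0=\delta_Ft$ for some $t\colon E^0\to F^{-1}$. Since $\delta_F$ is a monomorphism, $u^{-1}=t\delta_E$, so $u$ is null-homotopic. By \ref{C2}, every object of $\cA$ has the form $H\kappa(p)$.

(b) \emph{We have $u\in S$ if and only if $H(u)$ is invertible.} The square $u$ is bicartesian if and only if its cone $E^{-1}\to E^0\oplus F^{-1}\to F^0$ is a kernel-cokernel pair, that is, an acyclic complex over $\cE$. By Lemma~\ref{lem:exact}, this means that $u$ is a quasi-isomorphism over $\cA$.

(c) \emph{Every $\alpha\colon H\delta_E\to H\delta_F$ can be written both as $H(u)H(s)^{-1}$ and as $H(t)^{-1}H(v)$, with $s,t\in S$.} Let $e\colon E^0\to H\delta_E$ and $f\colon F^0\to H\delta_F$ be the quotient maps. The pullback $P$ of $\alpha e$ and $f$ lies in $\cE$ by \ref{C1}, and the composite $g\colon P\to E^0\to H\delta_E$ is an epimorphism. The two projections of $P$ induce $s\colon\kappa(g)\to\delta_E$ and $u\colon\kappa(g)\to\delta_F$ with $H(s)=1$ and $H(u)=\alpha$. Likewise, $h=(\alpha e,f)\colon E^0\oplus F^0\to H\delta_F$ is an epimorphism. The two inclusions induce $v\colon\delta_E\to\kappa(h)$ and $t\colon\delta_F\to\kappa(h)$ with $H(v)=\alpha$ and $H(t)=1$. By (b), $s,t\in S$.

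By (b), $S$ contains the identities and is closed under composition. By (a) and (b), its members are both monic and epic, which gives the cancellation axioms. An equality $H(t)^{-1}H(v)=H(u)H(s)^{-1}$ implies $vs=tu$ by (a), so (c) gives both Ore conditions. The induced functor $\hMon(\cE)[S^{-1}]\to\cA$ is essentially surjective by (a) and full by (c). It is faithful because $H(u)H(s)^{-1}=0$ implies $u=0$. Finally, $\cA\simeq\LH(\cE)$ by Corollary~\ref{cor:heart}.
\end{proof}

\end{document}
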